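# Peak height and transport exponents of finite time averages in the stochastic sea of the standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of finite time averages in a stochastic sea of the standard map is analysed. Bouchara, Ourrad, Vaienti and Leoncini conjectured that the growth exponent $\alpha$ of its maximum and the moment exponents $\mu(q)$ satisfy $\mu'(0)=1-\alpha$. Once thin peaks of arbitrarily small area are removed, the maximum at time $n$ is shown to lie between $c/\sigma(n)$ and $C/\min_{m\le n}\sigma(m)$, where $\sigma$ is the width of the distribution. Nothing is assumed about sticking times, mixing rates or limit laws. The conjectured identity follows whenever both sides exist, and a version with upper and lower limits always holds. For superdiffusion with polynomially bounded sticking tails, the older law $\alpha=1-\mu(2)/2$ is shown to fail.

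## 1. Introduction

In a Hamiltonian system with mixed phase space, a chaotic trajectory can remain near regular islands for very long times. Transport may then be anomalous, with moment exponents $\mu(q)$ that are nonlinear in $q$ [1]. Leoncini, Chandre and Ourrad [2] proposed to detect this through the growth $\rho_{max}(n)\sim n^\alpha$ of the peak of the distribution of time averages, and suggested that $\alpha=1-\mu(2)/2$. Bouchara, Ourrad, Vaienti and Leoncini [3] found numerically that this can fail for the standard map, and conjectured
$$\mu'(0)=1-\alpha. \tag{1}$$

Existing theory supports (1) when the shape of the distribution is known. The scaling theories [4, 5] identify the slope of the low moments with the exponent of a bulk that is assumed self-similar. For Young towers, Gouëzel and Melbourne [6] obtained the moments under power-law return tails. Local limit theorems give the height of the bulk in the Gaussian case [7] and, recently, in the stable case [8]. These theorems require finite variance or regularly varying tails, and neither is known for the standard map. The obstacle is present even for independent summands, where the height is of the order of the inverse natural width exactly when the sums are stochastically compact [9, 10].

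We replace that relation by an inequality which needs no regularity of the tails. The main tool is Halász's idea [11] of adding a level set of a characteristic function to itself. Section 2 describes the map and the coding of its sea. Section 3 proves the inequality (Theorem 1), deduces the law (1) (Theorem 2), treats the second moment (Theorem 3), and gives examples showing why the statements take this form.

## 2. The standard map

For $K>0$, let $f$ be the map of the torus
$$p_{n+1}=p_n+K\sin x_n,\qquad x_{n+1}=x_n+p_{n+1}\pmod{2\pi}.$$
A *stochastic sea* is an invariant set of positive area on which normalized area $\nu$ is ergodic and has a positive Lyapunov exponent. By Pesin theory [12], a sea exists exactly when area has positive entropy. Two recent preprints establish this for all large $K$ [13, 14]. Our results apply to every sea, at any $K$ for which one exists. Brackets denote $\nu$-averages, and $c,C$ are positive constants independent of time.

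We use a tower in the sense of Young [15]. Let $F$ be the shift on sequences $y=(y_i)_{i\in\mathbb Z}$ over a countable alphabet, with an invariant probability $P$ and expectation $E$. Let $R=R(y_0)\ge1$ be an integer return time with $\bar R=ER<\infty$. The tower consists of the pairs $(y,\ell)$ with $0\le \ell<R(y)$, and carries the measure $P\times\text{counting}/\bar R$. A point climbs one level per step and passes from the top to $(Fy,0)$. One passage from base to base is an *excursion*.

For a bounded observable $v$ on the tower we require, for some $\beta<1$ and all $k\ge0$:

* **(T1)** The function $g(y)=P(y_0\mid y_1,y_2,\dots)$ is positive, and $|\log g(y)-\log g(y')|\le C\beta^k$ if $y_i=y_i'$ for $0\le i\le k$.
* **(T2)** $\sum_{\ell<R(y)}|v(y,\ell)-v(y',\ell)|\le C\beta^k$ if $y_i=y_i'$ for $|i|\le k$.

Condition (T1) gives, for letters $a$ and words $W,W'$,
$$g(ay)\asymp P[a],\qquad P[WW']\asymp P[W]\,P[W']. \tag{2}$$

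*Every stochastic sea, with any Hölder observable, is a factor of such a tower.* This follows from known results. By Sarig [16], $\nu$ lifts to an ergodic measure on a transitive countable Markov shift, through a Hölder coding that preserves the entropy of invariant measures. Minus the logarithm of the unstable Jacobian lifts to a bounded Hölder potential [17, §5.2]. By Pesin's formula and Ruelle's inequality, the lifted measure is an equilibrium measure for this potential.

For such a measure, the logarithm of the conditional probability of a symbol given its successors varies by at most $C\beta^j$ on cylinders of length $j\ge2$ ([18]; see [17, §§3.1, 3.2, 4]). Take as letters the first-return loops at one state of positive measure. Kac's formula gives $\bar R<\infty$, and summing the geometric variations along a loop gives (T1) and (T2).

We work on the tower from now on and keep the names $f$ and $\nu$. Only Lemma 5 uses the formula for the map.

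## 3. Transport properties

Let $v$ be a Hölder observable. The one studied in [3] is
$$v=\sqrt{K^2\sin^2x+p^2}, \tag{3}$$
which is Lipschitz on the torus when we take $p\in[-\pi,\pi]$. Put
$$S_n=\sum_{k<n}\bigl(v\circ f^k-\langle v\rangle\bigr),$$
so that $S_n/n$ is the centred time average. Let $d_n$ be a median of $S_n$. The widths of the displacement and of the average are
$$w(n)=1+\text{interquartile range of }S_n,\qquad \sigma(n)=\frac{w(n)}n,\qquad \sigma_*(n)=\min_{1\le m\le n}\sigma(m).$$

Let $\rho_n$ be the sliding histogram
$$\rho_n(z)=\Delta^{-1}\nu\bigl(|S_n/n-z|\le\Delta/2\bigr),$$
with any bin width $\Delta\in[1/n,\sigma(n)]$. For the observable (3), $\rho_n$ may also be the exact density of $S_n/n$.

In [3], thin peaks caused by sticking are discarded by inspection. To make this precise, fix an arbitrarily small $\varepsilon\in(0,1/2)$ and cut an area $\varepsilon$ off the top of the graph:
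$$\rho_{max}(n)=\inf\Bigl\{H:\int(\rho_n-H)_+\le\varepsilon\Bigr\}.$$
Example 1 shows that some such removal is needed.

**Theorem 1.** *For all large $n$,*
$$\frac{c}{\sigma(n)}\le\rho_{max}(n)\le\frac{C}{\sigma_*(n)}. \tag{4}$$

Thus the rectangle rule "height × width ≈ 1" of [2, 3] is correct up to constants at every time when the distribution is about as narrow as it has ever been.

**The induced characteristic function.** Sum $v-\langle v\rangle$ over one excursion. By (T2) and Sinai's lemma [17, §3.2], this sum differs by the coboundary of a bounded function from a function $\Phi(y_0,y_1,\dots)$. After increasing $\beta$, the function $\Phi$ varies by at most $C\beta^k$ on cylinders of length $k+1$. Also $E\Phi=0$ and $|\Phi|\le CR$. Write
$$X=(R,\Phi),\qquad X_k=(R_k,\Phi_k)=\sum_{j<k}X\circ F^j.$$

For $\xi=(s,t)$, consider the operator
$$\mathcal L_\xi h(y)=\sum_a g(ay)\,e^{i\xi\cdot X(ay)}h(ay)$$
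on bounded Hölder functions of $(y_i)_{i\ge0}$. The operator $\mathcal L_0$ has a simple eigenvalue $1$ and a spectral gap [19]. For $|\xi|\le2$, the derivative of the term indexed by $a$ has norm at most $CP[a]R(a)$. This is summable, so $\xi\mapsto\mathcal L_\xi$ is $C^1$.

On a small square $\mathcal Q=[-\delta,\delta]^2$ with $\delta\le1$, there are therefore a $C^1$ leading eigenvalue $\lambda(\xi)$ and a $C^1$ eigenprojection $\Pi_\xi$. They satisfy
$$|\lambda|\le1,\qquad\lambda(-\xi)=\overline{\lambda(\xi)},\qquad\nabla\lambda(0)=i(\bar R,0),\qquad\partial_s\operatorname{Im}\lambda\ge\bar R/2.$$
We have
$$Ee^{i\xi\cdot X_k}=\lambda^kE[\Pi_\xi1]+E\bigl[(I-\Pi_\xi)\mathcal L_\xi^k(I-\Pi_\xi)1\bigr].$$
Both the function $(I-\Pi_\xi)1$ and the functional $E\circ(I-\Pi_\xi)$ are $O(|\xi|)$. Increasing $\beta$ again, and using $k=0$ to estimate $E[\Pi_\xi1]$, we get
$$Ee^{i\xi\cdot X_k}=A(\xi)\lambda(\xi)^k+O(\beta^k|\xi|^2),\qquad A(\xi)=1+O(|\xi|^2). \tag{5}$$

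**Lemma 1.** *Either the sequence $S_n$ is tight, or, after decreasing $\delta$, $|1-\lambda(\xi)|\ge c|\xi|^2$ on $\mathcal Q$.*

*Proof.* Suppose that $|1-\lambda(\xi_j)|=o(|\xi_j|^2)$ for some nonzero $\xi_j\to0$. The value of $\nabla\lambda(0)$ forces $\xi_j/|\xi_j|\to(0,\pm1)$ along a subsequence. By (5),
$$E[1-\cos(\xi_j\cdot X_k)]\le k|1-\lambda(\xi_j)|+C|\xi_j|^2.$$
Divide by $|\xi_j|^2$. Fatou's lemma gives $\sup_kE\Phi_k^2<\infty$, so $\Phi$ is an $L^2$ coboundary. Then $v-\langle v\rangle$ is a measurable coboundary on the tower, and $S_n$ is tight. ∎

In Lemmas 2–4 we assume that $S_n$ is not tight. Define
$$\Psi(t)=\min_{|s|\le\delta}|1-\lambda(s,t)|\quad\text{for }|t|\le\delta,$$
extend it by $\Psi(t)=\Psi(\delta)$ for $|t|>\delta$, and put $\Psi^*(r)=\max_{|t|\le r}\Psi(t)$. The function $\Psi$ is even and continuous, with $\Psi(0)=0$ and $c\min(1,t^2)\le\Psi(t)\le2$.

**Lemma 2.** *Let $B\subset[0,\infty)$ be compact with measure $|B|>0$, and let $b=\max B$. If $\Psi\le u$ on $B$, then $\Psi^*(kb)\le C_1k^2u$ for every integer $k\ge b/|B|$.*

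*Proof.* We first show that
$$\Psi(t_1+\dots+t_k)\le Ck\sum_j\Psi(t_j). \tag{6}$$
Suppose that all $|t_j|\le\delta$. Choose $\xi_j=(s_j,t_j)$ attaining $\Psi(t_j)$, and set $z_j=e^{i\xi_j\cdot X}$. Telescoping gives
$$\Bigl|\prod_jz_j-1-\sum_j(z_j-1)\Bigr|\le\sum_{i<j}|z_i-1||z_j-1|\le\frac k2\sum_j|z_j-1|^2.$$
By (5) and Lemma 1,
$$\tfrac12E|z_j-1|^2\le|1-Ez_j|\le C\Psi(t_j),\qquad\Bigl|\sum_j\xi_j\Bigr|^2\le Ck\sum_j\Psi(t_j).$$
If $\sum\xi_j\in\mathcal Q$, taking expectations and using (5) again proves (6). If $\sum\xi_j\notin\mathcal Q$, or if some $|t_j|>\delta$, then $k\sum\Psi(t_j)\ge c$ and (6) is trivial.

Now project $B$ to the circle $\mathbb R/b\mathbb Z$. Nonempty compact subsets of this circle satisfy the Raikov–Kneser inequality $|U+V|\ge\min(b,|U|+|V|)$ [20]. The $k$-fold sum of $B$ is thus compact and of full measure, so it is the whole circle.

Hence every $t\in[0,kb]$ equals $t_1+\dots+t_k+jb$ with $t_i\in B$ and $|j|\le k$. This is a sum of at most $2k$ elements of $B\cup(-B)$, and (6) applies. ∎

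The next two lemmas show that $\Psi$ controls both the spread and the concentration of $S_n$.

**Lemma 3.** *Let $\tau(n)=E[R;\,R>\sqrt n]$, which tends to zero. For all $L>0$,*
$$\nu(|S_n-d_n|>L)\le C\sqrt{n\Psi^*(1/L)}+C\tau(n). \tag{7}$$

*Proof.* We show that
$$1-|\langle e^{itS_n}\rangle|\le C\sqrt{n\Psi(t)}+C\tau(n). \tag{8}$$
We may assume that $n\Psi(t)$ is small, so that $|t|<\delta$. Choose $\xi=(s,t)$ attaining $\Psi(t)$. Then $|\xi|\le C\sqrt{\Psi(t)}$ and $h=\Pi_\xi1=1+O(|\xi|)$.

Since $\mathcal L_\xi h=\lambda h$, the variables
$$Z_j=\lambda^{-j}\,\bigl(h\,e^{i\xi\cdot X_j}\bigr)\circ F^{n-j},\qquad0\le j\le n,$$
form a martingale for the σ-algebras generated by $(y_i)_{i\ge n-j}$. We have
$$E|Z_n-Z_0|^2=(|\lambda|^{-2n}-1)E|h|^2\le Cn\Psi(t),\qquad Z_j=e^{i\xi\cdot(X_n-X_{n-j})}+O\bigl(\sqrt{n\Psi(t)}\bigr).$$
Doob's inequality therefore gives
$$E\max_{k\le n}|e^{i\xi\cdot X_k}-1|\le C\sqrt{n\Psi(t)}. \tag{9}$$

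Outside a set of $\nu$-measure $C\tau(n)$, the excursions containing times $0$ and $n$ have length at most $\sqrt n$. There $(n,S_n)=X_k(Fy)+O(\sqrt n)$ for some $k\le n$. By (2), the law of $(y_i)_{i\ge1}$ under $\nu$ has bounded density with respect to its law under $P$. So (9) bounds $\langle|e^{i(sn+tS_n)}-1|\rangle$ by the right side of (8), which proves (8).

Finally, let $S_n'$ be an independent copy of $S_n$. The symmetrization and truncation inequalities give
$$\nu(|S_n-d_n|>L)\le2\Pr(|S_n-S_n'|>L)\le L\int_{-2/L}^{2/L}\bigl(1-|\langle e^{itS_n}\rangle|^2\bigr)dt.$$
Now use (8), together with $\Psi^*(2r)\le C\Psi^*(r)$ from (6). ∎

Let $G_n$ be the set of points that make at least $n/(2\bar R)$ complete excursions by time $n$, not counting the initial one. By the ergodic theorem, $\nu(G_n)\to1$.

**Lemma 4.** *For large $n$, all real $z$ and all $L\ge1$,*
$$\nu\bigl(G_n\cap\{|S_n-z|\le L\}\bigr)\le CL\sum_{j\ge0}4^{-j}\,\bigl|\{t\in[0,\delta/L]:\Psi(t)\le2^j/n\}\bigr|, \tag{10}$$
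$$\nu(|S_n-z|\le L)\le\frac{C}{\sqrt{n\Psi^*(1/L)}}+\nu(G_n^c). \tag{11}$$

*Proof.* Fix the letter and level $(a,\ell)$ at time $0$, and $(a',\ell')$ at time $n$. These determine the durations of the two incomplete excursions. By (T2), they also determine the contributions of those excursions to $S_n$ up to $O(1)$. Using (2) and $\sum_{a,\ell}P[a]=\bar R$, the left side of (10) is at most
$$C\sup_{n',z'}\ \sum_{n/(2\bar R)\le k\le n}P\bigl(R_k=n',\ |\Phi_k-z'|\le C_0L\bigr).$$

Take a rescaled Fejér kernel $\kappa\ge0$ with $\kappa\ge1$ on $[-C_0,C_0]$ and with bounded Fourier transform supported in $[-\delta,\delta]$. Bound each indicator by $\kappa(R_k-n')\,\kappa((\Phi_k-z')/L)$. Insert the weights
$$\omega_k=n^{-2}\binom k2(1-1/n)^{k-2},$$
which are at least $c$ in the range of summation, and extend the sum to all $k\ge2$.

We have $\sum_k\omega_k\lambda^k=n^{-2}\lambda^2\bigl(1-(1-1/n)\lambda\bigr)^{-3}$. Since $|\lambda|\le1$, also $3|1-(1-1/n)\lambda|\ge1/n+|1-\lambda|$. Hence (5) gives
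$$\Bigl|\sum_k\omega_kEe^{i\xi\cdot X_k}\Bigr|\le\frac{Cn}{(1+n|1-\lambda(\xi)|)^3}.$$
The remainder $O(n^{-2})$ is absorbed here because $|1-\lambda|\le2$.

Apply Fourier inversion. Then integrate in $s$, using $2|1-\lambda|\ge\Psi(t)+|\operatorname{Im}\lambda|$ and $\partial_s\operatorname{Im}\lambda\ge\bar R/2$. The left side of (10) is at most
$$CL\int_{-\delta/L}^{\delta/L}\int_{-\delta}^{\delta}\frac{n\,ds\,dt}{(1+n|1-\lambda|)^3}\le CL\int_0^{\delta/L}\frac{dt}{(1+n\Psi(t))^2}.$$
Splitting into dyadic levels of $\Psi$ gives (10).

For (11), put $r=1/L$ and $B=\{t\in[0,r]:\Psi(t)\le u\}$, with $u>0$. Apply Lemma 2 with $k=\lceil r/|B|\rceil$. Since $kb\ge r$, we get $|B|\le Cr\sqrt{u/\Psi^*(r)}$. Insert this in (10). ∎

**Proof of Theorem 1 for histograms.** The density $\rho_n$ has mass at least $1/2$ on an interval of length $2\sigma(n)$. So $1/2\le2\sigma(n)\rho_{max}(n)+\varepsilon$, which is the lower bound. If $S_n$ is tight, then $\sigma(n)\asymp1/n$ and the upper bound follows from $\rho_n\le n$.

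Suppose that $S_n$ is not tight. The central claim is
$$\bigl|\{t\in[0,\delta]:\Psi(t)\le u\}\bigr|\le\frac{Cu}{\sigma_*(n)}\qquad\text{for }u\ge1/n. \tag{12}$$

By (7), there are $c_1\in(0,1)$ and $m_0$ such that
$$m\ge m_0\ \text{ and }\ m\Psi^*(r)\le c_1\quad\Longrightarrow\quad w(m)\le3/r. \tag{13}$$
Indeed, the interval $d_m\pm1/r$ then has mass above $3/4$, so it contains both quartiles. The lower bound on $\Psi$ ensures that $r\le1$.

Let $B$ be the set in (12), and put $b=\max B$ and $k=\lceil b/|B|\rceil$. Then $b\le C\sqrt u$ and $k\le2b/|B|$. By Lemma 2, $\Psi^*(kb)\le C_1k^2u$, where we may take $C_1\ge1$. Consider the time
$$m=\Bigl\lfloor\frac{c_1}{C_1k^2u}\Bigr\rfloor\le n.$$
If $m\ge m_0$, then (13) gives
$$\sigma_*(n)\le\sigma(m)\le\frac3{kbm}\le\frac{Cku}b\le\frac{Cu}{|B|}.$$
If $m<m_0$, then $k^2u\ge c$, so $|B|\le2b/k\le Cu$. Since $\sigma_*(n)\le\sigma(1)$, (12) holds in both cases.

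Combining (10) and (12) yields
$$\sup_z\nu\bigl(G_n\cap\{|S_n-z|\le1\}\bigr)\le\frac C{n\,\sigma_*(n)}. \tag{14}$$
So $G_n$ contributes at most $C/\sigma_*(n)$ to the height of $\rho_n$. Its complement contributes an area that tends to zero. ∎

**The exact density.** The lower bound in (4) is proved as before. The upper bound follows from the next lemma and (14), or from the lemma alone in the tight case.

**Lemma 5.** *For the observable (3), $S_n/n$ has a density. There is $h\in(0,1]$ such that, for large $n$, this density is within $\varepsilon/2$ in $L^1$ of the histogram with bin width $h/n$.*

*Proof.* We work on the torus and use the fibering method of Davydov [21].

*Step 1: if $0<m<m'$, then $dS_m\wedge dS_{m'}\ne0$ almost everywhere.* Suppose not, and lift the map to the plane. There are then integers $j_k$ such that the functions
$$V_k=\sqrt{K^2\sin^2x_k+(p_k-2\pi j_k)^2}$$
satisfy $\sum_{k<m\le k'<m'}dV_k\wedge dV_{k'}=0$ on a set of positive area. These functions are analytic outside a locally finite set, whose complement is connected. So the identity holds throughout that complement.

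Evaluate it at $(x,p)=(0,2\pi N)$, with an integer $N>\max j_k$. There
$$dV_k=dp_k=\Lambda^ke_++\Lambda^{-k}e_-,$$
where $\Lambda>1$ solves $\Lambda+\Lambda^{-1}=2+K$. The covectors $e_\pm$ are independent because $dp_0\wedge dp_1\ne0$. The sum equals $\sum(\Lambda^{k-k'}-\Lambda^{k'-k})\,e_+\wedge e_-$. Every coefficient is negative, which is a contradiction.

In particular, $dS_n\ne0$ almost everywhere, so $S_n$ has a density.

*Step 2: backward sums along unstable curves.* The sum $T_n=\sum_{k=1}^n(v\circ f^{-k}-\langle v\rangle)$ has the same law as $S_n$. The function $v$ is smooth outside a set $\Gamma$ consisting of one circle and two points. By Borel–Cantelli, almost every point $\zeta$ satisfies $\operatorname{dist}(f^{-k}\zeta,\Gamma)\ge c(\zeta)k^{-2}$ for all $k\ge1$.

Along a local unstable curve, $Df^{-k}$ decays exponentially. So the backward images of a short unstable arc through $\zeta$ avoid $\Gamma$, and $T_n-T_n(\zeta)$ converges in $C^1$ on that arc. Let $D(\zeta)$ be the differential of the limit on the unstable line $E^u(\zeta)$. Then
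$$D(f^m\zeta)\circ Df^m=D(\zeta)+dS_m|_{E^u(\zeta)}.$$
If $D$ vanished on a set of positive measure, recurrence would give $0<m<m'$ such that $dS_m$ and $dS_{m'}$ both annihilate $E^u$ on a set of positive area. This contradicts Step 1. Hence $D\ne0$ almost everywhere.

*Step 3: disintegration.* Take a measurable partition subordinate to unstable manifolds. The conditional measures of $\nu$ are absolutely continuous [12, 22]. By Step 2, almost every one of them is a countable sum of pieces, each carried by an arc on which $T_n$ minus a constant converges in $C^1$ to a function with nonvanishing derivative.

The image densities of each piece converge in $L^1$ after translation. This follows by change of variables when the piece has a continuous density, and by approximation in general. So the $L^1$ error made by averaging them over windows of length $h$ tends to zero when $n\to\infty$ and then $h\to0$. That error is at most twice the mass of the piece. Fatou's lemma and dominated convergence therefore allow summation over the pieces and integration over the partition. ∎

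**Moments.** For real $q$, define
$$\mu_n(q)=\frac{\log\langle(1+|S_n|)^q\rangle}{\log n},\qquad\mu(q)=\limsup_{n\to\infty}\mu_n(q),\qquad\alpha_n=\frac{\log\rho_{max}(n)}{\log n}.$$
The added $1$ keeps negative moments finite. The slope at the origin observed at time $n$ is $\mu_n'(0)=\langle\Theta_n\rangle$, where the variables
$$\Theta_n=\frac{\log(1+|S_n|)}{\log n}$$
are uniformly bounded. Let $\tilde\mu_n$ be defined like $\mu_n$, with $S_n-d_n$ in place of $S_n$.

**Theorem 2.**

1. *With no further hypothesis, $\liminf\tilde\mu_n'(0)=1-\limsup\alpha_n$.*
2. *If $\alpha_n\to\alpha$, then $w(n)=n^{1-\alpha+o(1)}$, $\Theta_n\to1-\alpha$ in probability, and $\mu_n'(0)\to1-\alpha$.*
3. *If $\mu_n'(0)\to\theta<1$, then $\alpha_n\to1-\theta$.*
4. *If $\mu$ is differentiable at $0$, then $\mu_n'(0)\to\mu'(0)$. Hence (1) holds whenever both sides exist, and $\alpha$ exists automatically if $\mu'(0)<1$.*

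By part 2 and (4), the existence and value of $\alpha$ do not depend on $\varepsilon$ or on the bins.

*Proof.* If $S_n$ is tight, then $w$ is bounded, $\alpha_n\to1$ and both finite time slopes tend to zero. This gives parts 1–3 in that case, so assume that $S_n$ is not tight.

Taking $L=w(n)$ in (11) gives, for large $n$,
$$n\Psi^*(1/w(n))\le C,\qquad\text{and therefore}\qquad w(n)\ge c\sqrt n. \tag{15}$$
Let $m\to\infty$ and $n/m\to\infty$. Apply (7) at time $m$ if $\Psi^*(1/L)\le(mn)^{-1/2}$, and (11) at time $n$ otherwise. Uniformly in $L\ge1$, this gives
$$\min\Bigl\{\nu(|S_m-d_m|>L),\ \sup_z\nu(|S_n-z|\le L)\Bigr\}\to0. \tag{16}$$
For $L=w(n)$ the second entry is at least $1/2$. For $L=w(m)/4$ the first is at least $1/4$. Consequently
$$\nu(|S_m-d_m|>w(n))\to0,\qquad\sup_z\nu(|S_n-z|\le w(m)/4)\to0. \tag{17}$$
In particular, $w(m)\le3w(n)$ eventually.

We also need to compare the median with the mean. Suppose that $\theta<1$ and
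$$\nu(|S_n-d_n|>n^{\theta+\eta})\to0\quad\text{for every }\eta>0. \tag{18}$$
Since $S_{2n}=S_n+S_n\circ f^n$, we get $|d_{2n}-2d_n|\le Cn^{\theta+\eta}$. The ergodic theorem gives $d_n/n\to0$, so
$$|d_n|\le\sum_{j\ge0}2^{-j-1}\,|2d_{2^jn}-d_{2^{j+1}n}|\le n^{\theta+o(1)}. \tag{19}$$
Thus (18) implies $\Theta_n\le\theta+o(1)$ in probability.

*Part 1.* By (4), $\limsup\alpha_n=1-\liminf\log w(n)/\log n$. With $m=\lfloor n^{1-\eta}\rfloor$, (17) gives
$$\tilde\mu_m'(0)\le\frac{\log w(n)}{\log m}+o(1),\qquad\tilde\mu_n'(0)\ge\frac{\log w(m)}{\log n}-o(1).$$
Take lower limits and let $\eta\to0$.

*Part 2.* Put $\theta=1-\alpha$. The lower bound in (4) gives $\sigma(n)\ge n^{-\alpha-o(1)}$, that is, $w(n)\ge n^{\theta-o(1)}$. By the second limit in (17), $\Theta_n\ge\theta-o(1)$ in probability. If $\alpha=0$, the matching upper bounds follow from $|S_n|\le Cn$.

Suppose that $\alpha>0$. The upper bound in (4) provides $n'\le n$ with $\sigma(n')\le n^{-\alpha+o(1)}$. The lower bound on $\sigma$ forces $n'=n^{1-o(1)}$, and also $w(n')\le n^{\theta+o(1)}$. Given $m$, take $n=\lceil m^{1+\eta}\rceil$ and apply the first limit in (17) to the pair $(m,n')$. Since $\eta$ is arbitrary, (18) follows. This gives both upper bounds, and bounded convergence gives $\mu_n'(0)\to\theta$.

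*Part 3.* By Markov's inequality, $\nu(|S_N|\le N^{\theta+\eta})$ stays bounded away from zero. Applying (16) to the times $n$ and $N=\lceil n^{1+\eta}\rceil$ yields (18). Thus $w(n)\le n^{\theta+o(1)}$, and $\Theta_n\le\theta+o(1)$ in probability. Since $\Theta_n$ is bounded and its mean tends to $\theta$, it converges to $\theta$ in probability.

Suppose that $w(n)\le n^{\theta-\eta}$ along a subsequence, for some $\eta>0$. Consider the times
$$n^{1-\eta/2}\le m\le n^{1-\eta/4}.$$
Uniformly in this range, with probability tending to one, $|S_m-d_m|\le n^{\theta-\eta}$ by (17), while $|S_m|=m^{\theta+o(1)}\ge n^{\theta-\eta/2-o(1)}$. Hence, when $m$ and $2m$ lie in the range,
$$|d_m|=m^{\theta+o(1)},\qquad|d_{2m}-2d_m|\le3n^{\theta-\eta}=o(|d_m|).$$
Cross the range by successive doublings. By the first relation, $|d_m|$ is multiplied by $n^{\theta\eta/4+o(1)}$. By the second, it is multiplied by $n^{\eta/4+o(1)}$. This contradicts $\theta<1$. So $w(n)=n^{\theta+o(1)}$, and (4) gives $\alpha_n\to1-\theta$.

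*Part 4.* This step does not depend on tightness. Put $\theta=\mu'(0)$. For $q>0$, Markov's inequality gives
$$\nu(|\Theta_n-\theta|>\eta)\le n^{\mu(q)-q(\theta+\eta)+o(1)}+n^{\mu(-q)+q(\theta-\eta)+o(1)}.$$
Both exponents are negative for small $q$. So $\langle\Theta_n\rangle\to\theta$, and parts 2 and 3 apply. ∎

Part 4 concerns the two-sided derivative. If only positive moments are used, any polynomial control of the sticking times suffices. It also yields the linear portion of $\mu$ seen in [3].

**Theorem 3.** *Suppose that $\alpha_n\to\alpha<1$ and $ER^\gamma<\infty$ for some $\gamma\in(1,2]$. Then*
$$\mu_n(q)\to(1-\alpha)q\qquad\text{for }0\le q\le(\gamma-1)/2.$$
*If also $\alpha<1/2$, then $\mu(q)\ge\gamma(1-\alpha)q+1-\gamma$ for $q>1/(1-\alpha)$. In particular,*
$$\mu(2)\ge2(1-\alpha)+(\gamma-1)(1-2\alpha)>2(1-\alpha). \tag{20}$$

*Proof.* Put $\theta=1-\alpha$. Since $\alpha<1$, the sequence $S_n$ is not tight. If $\Phi\in L^r$ with $1<r\le2$, then (5) gives $\Psi(t)\le C|t|^r$, and (7) gives $w(n)\le Cn^{1/r}$. So
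$$\Phi\in L^r\quad\Longrightarrow\quad\theta\le1/r. \tag{21}$$
In particular, $\theta\le1/\gamma<1$.

*Small moments.* Fix $u\in(\theta,1]$ and let $N=\lceil n^{1+u-\theta}\rceil$. For large $n$ we have $w(N)\le n^u$, so (15) gives $n\Psi^*(n^{-u})\le Cn^{-(u-\theta)}$. Also $\tau(n)\le Cn^{-(\gamma-1)/2}$. By (7) and (19),
$$\nu(|S_n|>2n^u)\le Cn^{-(\gamma-1)(u-\theta)/2}.$$
Split the moment along a finite grid of values of $u$ with mesh $\eta$, using $|S_n|\le Cn$. For $0\le q\le(\gamma-1)/2$, this gives $\langle(1+|S_n|)^q\rangle\le Cn^{q(\theta+\eta)}$. The matching lower bound follows from $\Theta_n\to\theta$.

*Large moments.* Let $\theta>1/2$, and fix $r\in(1/\theta,2)$. By (21), there are arbitrarily large $z$ with $P(|\Phi|>z)>z^{-r}$. Choose $n\asymp z^{r/\gamma}$ such that $P(R>n)\le z^{-r}/2$. Let $\mathcal B$ be the set of letters $a$ with $R(a)\le n$ and $\sup_{[a]}|\Phi|>z$. Then $P(y_0\in\mathcal B)\ge z^{-r}/2\ge cn^{-\gamma}$.

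Let $\mathcal E$ be the event that $y_j\in\mathcal B$ and $R_j\le n$ for some $j\le n/(2\bar R)$. Decompose it according to the first such $j$. By (2) and Markov's inequality,
$$P(\mathcal E)\ge cn^{-\gamma}\sum_{j\le n/(2\bar R)}\bigl(P(R_j\le n)-P(\mathcal E)\bigr)_+\ge cn^{1-\gamma}\bigl(\tfrac12-P(\mathcal E)\bigr)_+.$$
So $P(\mathcal E)\ge cn^{1-\gamma}$. For base points in $\mathcal E$, we have $\max_{m\le2n}|S_m|\ge(z-C)/2$.

Take $q>1/\theta$ and $\chi>\mu(q)/q$. Then $\chi>\theta>1/q$ and $\|S_m\|_q\le Cm^\chi$ for all $m$. The usual dyadic decomposition and stationarity give
$$\Bigl\|\max_{m\le2^J}|S_m|\Bigr\|_q\le\sum_{j\le J}2^{(J-j)/q}\|S_{2^j}\|_q\le C2^{J\chi}.$$
Therefore $n^{1-\gamma}z^q\le Cn^{q\chi}$, which forces $q\chi\ge q\gamma/r+1-\gamma$. Let $r\downarrow1/\theta$ and $q\chi\downarrow\mu(q)$. ∎

This lower bound is sharp. For the stable towers of [6] with tail index $\gamma_0\in(1,2)$, one has $\theta=1/\gamma_0$ and $\mu(q)\le q+1-\gamma_0$ for $q>\gamma_0$. Our bound reaches this value as $\gamma\uparrow\gamma_0$. The measurements in [3] also deviate from the older law in the direction of (20): they give $1.3>1.24$ at $K=1.5$, and $1.67>1.14$ at $K=2.5$.

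**Three examples.** The following towers show that the qualifications above cannot be dropped under (T1) and (T2) alone. Their letters are independent, each consisting of a length $R$ and an independent fair sign. The bin width is $1/n$.

*Example 1: thin peaks must be removed.* Let $P(R>n)\sim cn^{-5/4}$. Let $v$ equal the sign on the base and $0$ elsewhere. Then $S_n$ is a simple random walk with about $n/\bar R$ steps, so $\mu(q)=q/2$ for $q\ge0$. But $\nu(S_n=0)\ge cn^{-1/4}$, because a trajectory may never visit the base. The uncut maximum is thus at least $cn^{3/4}$, and it violates (1).

*Example 2: the minimum in (4) is needed.* Let $v$ equal the sign throughout the excursion. Let $P(R=r_j)=r_j^{-3/2}$ for $r_j=2^{j!}$, $j\ge2$, with the remaining mass at $R=1$. Take $r=r_j$ and $n=\lfloor r^{7/4}\rfloor$.

With probability tending to one, there are of order $r^{1/4}$ flights of length $r$ and no longer ones. The shorter flights contribute variance at most $nr_{j-1}=r^{7/4+o(1)}$. Hence $w(n)\asymp r^{9/8}$, while $S_n$ is concentrated on $r^{1/8+o(1)}$ intervals of length $r^{7/8+o(1)}$. It follows that $\rho_{max}(n)\,\sigma(n)\ge r^{1/8-o(1)}$.

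*Example 3: the one-sided derivative needs a tail hypothesis.* Let $R=2r+1$ be odd, with $P(R>n)\sim c/(n\log^2n)$. Let $v$ equal the sign on the base, then $+1$ for $r$ steps, then $-1$ for $r$ steps. Complete excursions contribute $\pm1$ and the incomplete ones are tight, so $\alpha=1/2$. However, $\nu(S_n=n)\ge c/\log n$, so $\mu(q)=q$ for all $q>0$.

## 4. Conclusion

On every stochastic sea of the standard map, the height of the bulk of the distribution of time averages is bounded below through its present width and above through its smallest past width. This proves the law $\mu'(0)=1-\alpha$ of [3] whenever its two sides exist, and a version with upper and lower limits in all cases. When the return time has a finite moment of some order above one, $\mu$ is exactly linear for small positive $q$. Under the same condition, $\alpha<1/2$ forces strong anomalous transport, so the second moment law of [2] is not asymptotically exact.

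We have not computed $\alpha$, nor shown that $\alpha_n$ converges for a given $K$. The existence of a sea of positive area at the particular values $K=1.5$, $2.5$ and $10$ simulated in [3] is also not covered by [13, 14].
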